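\documentclass[12pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[plainpages=false]{hyperref}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\tr}{tr}

\title[A short proof of a continuity estimate]{A short proof of the global
continuity estimate for the gradient of solutions to the Monge-Amp\`ere
equation with natural boundary condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract}:
We give a short proof of the estimate of Jian and Zhu for the modulus of
continuity of the gradient in the natural boundary value problem for the
Monge-Amp\`ere equation. A reflection turns it into an interior estimate with
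measure data, which is proved by comparison with harmonic functions. The only
boundary regularity that we quote is Caffarelli's H\"older theory for bounded
densities. The proof covers convex domains of class $C^{1,\alpha}$ for every
$\alpha\in(0,1]$.

\medskip
\noindent{\bf Key Words:} Monge-Amp\`ere equation, natural boundary condition,
log-Lipschitz estimate.

\medskip
\noindent{\bf AMS Mathematics Subject Classification}: 35J96, 35B65, 49Q22.

\section{Introduction}

This paper is concerned with convex solutions of the problem
\begin{equation}\label{ma}
\left\{\begin{aligned}
&\det D^2u=\frac{f}{g(Du)}\quad\text{in }\Omega,\\
&Du(\Omega)=\Omega^*.
\end{aligned}\right.
\end{equation}
Our aim is a short proof of the theorem of Jian and Zhu \cite{jz}, which bounds
the modulus of continuity of $Du$ on $\overline\Omega$ by that of $\log(f/g)$,
with no Dini condition.

Solutions are understood in the sense of Brenier \cite{br}: $Du$ transports
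$f\,dx$ to $g\,dy$. For convex domains and densities between two positive
constants, Caffarelli \cite{c92a,c92b} showed that they are Alexandrov solutions
and that $Du$ is H\"older continuous up to the boundary. He obtained global
Schauder estimates on uniformly convex $C^2$ domains in \cite{c96}. Chen, Liu
and Wang \cite{clw} proved global Schauder and $W^{2,p}$ estimates on convex
$C^{1,1}$ domains. Collins and Tong \cite{ct} introduced a monotonicity formula
and extended the Schauder estimates to convex $C^{1,\alpha}$ domains. On
arbitrary convex domains, the $C^{1,1-\eps}$ and $W^{2,p}$ estimates are due to
Savin and Yu \cite{sy} for constant densities in the plane, to Collins and Tong
for Dini densities, and to Chen, Li and Wang \cite{cliw} for continuous
densities. The interior version of the estimate studied here was found by Jian
and Wang \cite{jw}.

The modulus of continuity of a function $G$ is
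$\omega_G(r)=\sup\{|G(x)-G(y)|:|x-y|\le r\}$, where $x,y$ range over the domain
of $G$. We assume that, for some $\alpha\in(0,1]$,
\begin{gather}
\Omega,\Omega^*\subset\R^n\text{ are bounded convex domains of class }
C^{1,\alpha},\label{dom}\\
f\in C(\overline\Omega),\qquad g\in C(\overline{\Omega^*}),\qquad
0<\lambda\le f,g\le\Lambda.\label{den}
\end{gather}
The symbol $\omega_{\log f/g}$ can be read as the modulus of
$\log(f(x)/g(Du(x)))$ on $\overline\Omega$, or as that of $\log(f(x)/g(y))$ on
$\overline\Omega\times\overline{\Omega^*}$. The results hold with either
reading.

\begin{Theorem}\label{main}
Assume \eqref{dom} and \eqref{den}, and let $u$ be a convex solution of
\eqref{ma}. For distinct $x,y\in\overline\Omega$ and $d=|x-y|$,
\[
|Du(x)-Du(y)|\le Cd\,[1+e^{2\theta\psi(d)}],\qquad
\psi(d)=\int_d^1\frac{\omega_{\log f/g}(r)}{r}\,dr.
\]
The constant $\theta>0$ depends only on $n$, and $C$ depends only on
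$n,\alpha,\lambda,\Lambda,\Omega,\Omega^*,\omega_f$ and $\omega_g$.
\end{Theorem}

The case $\alpha=1$ is \cite[Theorem 1.1]{jz}. There the domains are regarded as
fixed, and $C$ may also depend on the modulus of convexity of $u$. Computing
$\psi$ gives the following consequence.

\begin{Corollary}\label{cor}
Suppose in addition that $\omega_{\log f/g}(r)\le c_0/|\log r|$ for $r<r_1$.
Then
\[
|Du(x)-Du(y)|\le Cd\,(1+|\log d|)^{2\theta c_0},
\]
where $C$ depends also on $c_0$ and $r_1$. In particular $Du$ is log-Lipschitz
on $\overline\Omega$ if $c_0\le 1/(2\theta)$.
\end{Corollary}

As recalled in \cite{jz}, an example in \cite[Section 4]{jw} shows that
log-Lipschitz continuity can fail when $c_0$ is large.

The proof in \cite{jz} starts from two deep results of \cite{clw}, the global
$W^{2,p}$ estimate and the uniform obliqueness. It then solves a Dirichlet
problem on each of a sequence of reflected sections, and treats boundary and
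interior points in turn. We use no result of \cite{jz,jw,clw,ct,cliw}, and we
treat all points of $\overline\Omega$ at once. The argument has three parts.

First, $u$ grows almost quadratically (Lemma \ref{growth}). This fact is known
from \cite{clw,ct,cliw}. We start from the monotonicity formula of Collins and
Tong (see also Yuan \cite{yu}), written as in \cite{cliw} as the sum of one
inequality on $\Omega$ and one on $\Omega^*$. We add a small multiple of a third
inequality, with the weight $|x\cdot e|$. This step appears to be new. It bounds
the width of the sections directly, and it replaces the blow-up and rigidity
analysis of \cite{ct,cliw}.

Second, we prove a pointwise interior estimate for convex functions whose
Monge-Amp\`ere measure is close to Lebesgue measure in total variation
(Theorem \ref{point}). The scheme of harmonic approximation is that of Goldman
and Otto \cite{go}; see also \cite{gol,mo}. The bound for the product of the
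affine corrections follows \cite{jw}. In place of the variational construction
of \cite{go}, we observe that $\Delta(v-|x|^2/2)$ is a measure of small mass:
its negative part is controlled by the arithmetic-geometric mean inequality, and
its integral by conservation of mass.

Third, we reflect $u$ across a tangent plane of $\Omega$. Reflections are used
in \cite{c96,clw,jz} to compare $u$ with smooth solutions. Here we estimate the
Monge-Amp\`ere measure of the reflected function itself. The curvature of the
two boundaries contributes only a small error in total variation, so the
interior estimate applies.

Section 2 lists the classical facts that we need and contains the first two
parts. Section 3 contains the reflection and the proof of Theorem \ref{main}.

\section{Basic properties}

We write $B_r=B_r(0)$. The constants $C_n,c_n>0$ depend only on $n$. Unless
stated otherwise, $C,c>0$ depend on the data listed in Theorem \ref{main} and on
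the parameters $\beta,\eps$ below. For a convex function $v$, its Monge-Amp\`ere
measure is $\mu_v(E)=|\partial v(E)|$. Put
\[
F=\frac{f}{g(Du)},\qquad \ell_z(x)=u(z)+Du(z)\cdot(x-z),
\]
and let $u^*$ be the Legendre transform of $u$. It solves \eqref{ma} with
$(\Omega,f)$ and $(\Omega^*,g)$ exchanged. We quote the following facts.

\begin{enumerate}
\item (Caffarelli \cite{c92a,c92b}, \cite[Section 2]{c96}.) The maps
$Du:\overline\Omega\to\overline{\Omega^*}$ and
$Du^*:\overline{\Omega^*}\to\overline\Omega$ are mutually inverse
homeomorphisms, and $\mu_u=F\,dx$ in $\Omega$. For some small $\alpha_0>0$
depending on the data, $[Du]_{C^{\alpha_0}(\overline\Omega)}\le C$ and
$u(x)-\ell_z(x)\ge c|x-z|^{1+1/\alpha_0}$ for $x,z\in\overline\Omega$. The same
holds for $u^*$. In particular $\omega_{\log F}$ is controlled by the data.

\item (John.) For a bounded convex domain $S$ there are a point $\xi$ and a
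positive definite symmetric matrix $L$ with
$\xi+LB_1\subset S\subset \xi+nLB_1$.

\item (Alexandrov; see \cite{fi,mc}.) A convex function $v$ is twice
differentiable almost everywhere. Its distributional Laplacian is a measure with
$\Delta v\ge \tr D^2v\,dx$, and the absolutely continuous part of $\mu_v$ is
$\det D^2v\,dx$. The images under $\partial v$ of disjoint sets meet in a null
set. If convex functions $v_j$ converge locally uniformly to $v$, then
$\mu_{v_j}\to\mu_v$ weakly and $Dv_j\to Dv$ in $L^1_{\rm loc}$.

\item (Alexandrov, Pogorelov, Cheng and Yau; see \cite{cy,fi}.) Let $S$ be a
bounded convex domain, and let $w\in C(\overline S)$ be convex with $w=0$ on
$\partial S$. Then
\[
|w(x)|^n\le C_n(\diam S)^{n-1}\dist(x,\partial S)\,\mu_w(S).
\]
If $\mu_w=dx$, then $w\in C^\infty(S)$.
\end{enumerate}

We extend $u$ to $\R^n$ by $u=\sup_{z\in\overline\Omega}\ell_z$. All
subgradients of the extension lie in $\overline{\Omega^*}$.

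\subsection{Sub-level Sets}
The first lemma needs no smoothness of the boundaries.

\begin{Lemma}\label{growth}
For every $\beta\in(0,1)$ and $z\in\overline\Omega$,
\begin{align}
u(x)-\ell_z(x)&\ge c|x-z|^{1+1/\beta}
&&\text{for }x\in\overline\Omega,\label{lower}\\
|y-Du(z)|&\le C|x-z|^\beta
&&\text{for }x\in\R^n,\ y\in\partial u(x).\label{upper}
\end{align}
\end{Lemma}

\begin{proof}
After translating both domains and adding a constant, we have $z=0$ and
$\ell_z=0$. Set
\[
\phi(x)=x\cdot Du(x),\qquad S_h=\{x\in\Omega:u<h\},\qquad
D_h=\{x\in\Omega:\phi<h\}.
\]
By convexity $0\le u(x)\le\phi(x)\le u(3x)/2$. Thus $D_h\subset S_h$, and
$\phi\le h/2$ on $\frac13S_h$. Fix $\eps\in(0,1)$ and a unit vector $e$, and
define
\[
W(h)=\int_\Omega(h-\phi)_+\,dx,\qquad
W_e(h)=\int_\Omega(h-\phi)_+\,|x\cdot e|\,dx.
\]
These functions are Lipschitz, and for almost every $h>0$,
\begin{equation}\label{der}
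hW'-W=\int_{D_h}\phi,\qquad hW_e'-W_e=\int_{D_h}\phi\,|x\cdot e|.
\end{equation}

\emph{Step 1: three inequalities.}
For almost every $x\in\Omega$, the map $Du$ is differentiable at $x$ and its
inverse is differentiable at $y=Du(x)$. Put
\[
a=x\cdot D^2u(x)x,\qquad a^*=y\cdot D^2u^*(y)y.
\]
The two Hessians are inverse to each other, so $aa^*\ge\phi^2$ by the
Cauchy-Schwarz inequality.

For $0<s<1$ we have $s\Omega\subset\Omega$, and therefore
\[
\int_\Omega\frac{(h-\phi(sx))_+-(h-\phi(x))_+}{1-s}\,dx
\le\frac{s^{-n}-1}{1-s}\,W(h).
\]
The integrand is nonnegative, because $\phi$ is nondecreasing along rays from
$0$. As $s\to1$ it tends to $\phi+a$ almost everywhere in $D_h$. Fatou's lemma,
and the same argument with the weight $|x\cdot e|$, give
\begin{equation}\label{dil}
\int_{D_h}(\phi+a)\le nW,\qquad
\int_{D_h}(\phi+a)\,|x\cdot e|\le(n+1)W_e.
\end{equation}
By fact (1) there is $h_0\in(0,1)$, depending on $\eps$ and the data, such that
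$\sup F\le(1+\eps^2)\inf F$ on $S_{h_0}$. We write the first inequality of
\eqref{dil} for $u^*$ and substitute $y=Du(x)$, $dy=F\,dx$. This gives
\begin{equation}\label{dil*}
\int_{D_h}(\phi+a^*)\le(1+\eps^2)\,nW\qquad\text{for }h\le h_0.
\end{equation}

\emph{Step 2: the size of $W$ and $W_e$.}
Take $\xi$ and $L$ from John's lemma for $S_h$. Since $0\in\overline{S_h}$, we
have $S_h\subset 2nLB_1$. The convex function $u(\xi+Lx)$ takes values in
$[0,h]$ on $B_1$, so its gradient is bounded by $2h$ on $B_{1/2}$. Its
Monge-Amp\`ere measure has density at least $(\det L)^2\lambda/\Lambda$ there.
Hence
\begin{equation}\label{vol}
\det L\le Ch^{n/2}.
\end{equation}
The function $(h-\phi)_+$ is at most $h$, vanishes outside $S_h$, and is at
least $h/2$ on $\frac13(\xi+LB_1)$. Also
$\int_{B_1}|\xi\cdot e+x\cdot Le|\,dx\ge c_n|Le|$, by the symmetry of $B_1$.
Consequently
\begin{equation}\label{size}
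W\le C_nh\det L,\qquad c_n\le\frac{W_e}{h\,|Le|\det L}\le C_n.
\end{equation}

\emph{Step 3: a differential inequality.}
Let $t=\eps|x\cdot e|\,W/W_e$. On $D_h$ we have $|x\cdot e|\le2n|Le|$, so
$0\le t\le C_n\eps$ by \eqref{size}. Since $aa^*\ge\phi^2$,
\[
(1+t)a+a^*\ge2\sqrt{1+t}\;\phi\ge(2+t-t^2)\phi.
\]
Multiply the second inequality of \eqref{dil} by $\eps W/W_e$, and add the first
one and \eqref{dil*}. We obtain
\[
\int_{D_h}(4+2t-t^2)\phi\le\bigl(2n+(n+1)\eps+n\eps^2\bigr)W.
\]
Here $\int_{D_h}t^2\phi\le C_n\eps^2W$, by \eqref{dil}. In view of \eqref{der},
for almost every $h\le h_0$,
\[
4\,\frac{hW'}{W}+2\eps\,\frac{hW_e'}{W_e}\le 2n+4+(n+3)\eps+C_n\eps^2.
\]
We have $W(h_0),W_e(h_0)\ge c$, because $\phi\le h_0/2$ on $s\Omega$ for a fixed
small $s$. Integrating from $h$ to $h_0$, and then using \eqref{vol} and
\eqref{size}, we find
\[
c\,h^{2n+4+(n+3)\eps+C_n\eps^2}\le W^4W_e^{2\eps}
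\le C\,h^{2n+4+(n+2)\eps}\,|Le|^{2\eps}.
\]
Thus $|Le|\ge ch^{1/2+C_n\eps}$ for every unit vector $e$. This bounds all
eigenvalues of $L$ from below, so \eqref{vol} yields
$\|L\|\le Ch^{1/2-C_n\eps}$. If $\eps$ is small in terms of $n$ and $\beta$, it
follows that $\diam S_h\le Ch^{\beta/(1+\beta)}$ for $h\le h_0$. As $\Omega$ is
bounded, this proves \eqref{lower}.

Finally let $y\in\partial u(x)$. Then $y\in\overline{\Omega^*}$, and
\eqref{lower} for $u^*$ gives $x\cdot y=u(x)+u^*(y)\ge c|y|^{1+1/\beta}$. This
proves \eqref{upper}.
\end{proof}

\subsection{An Interior Estimate}
In this subsection $v$ is any convex function on $\R^n$. We measure its distance
from $|x|^2/2$ and its error in the equation by
\[
\E(v)=\min_{b\in\R^n}\int_{B_1}|Dv(x)-x-b|\,dx,\qquad \sigma_v=|\mu_v-dx|,
\]
where $\sigma_v$ is a total variation measure. For a matrix $L$ with $\det L>0$,
put $v_L(x)=(\det L)^{-2/n}v(Lx)$. Then
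\[
(v_L)_{L'}=v_{LL'},\qquad \sigma_{v_L}(E)=\sigma_v(LE)/\det L.
\]

\begin{Lemma}\label{step}
There are $\tau,\eta_0\in(0,1/8)$ and $C_0\ge1$, depending only on $n$, with the
following property. If $\E=\E(v)$ and $\delta=\sigma_v(B_1)$ are at most
$\eta_0$, then $\diam\partial v(B_{1/2})\le2$, and there is a symmetric matrix
$M$ with
\[
\tr M=0,\qquad \|M\|\le C_0(\E+\delta),\qquad
\E(v_{\tau e^M})\le\tfrac12\E+C_0\delta.
\]
\end{Lemma}

\begin{proof}
Let $\varphi=v-|x|^2/2$. After subtracting a linear function from $v$, we have
$\E=\int_{B_1}|D\varphi|$.

\emph{Step 1: a pointwise bound.}
Let $|x|\le3/4$ and $y\in\partial v(x)$, and write $y-x=|y-x|e$ with $|e|=1$.
The monotonicity of $\partial v$ gives, for almost every $z$,
\[
(y-x)\cdot(z-x)\le D\varphi(z)\cdot(z-x)+|z-x|^2.
\]
Averaging over $z\in B_r(x+re)$ with $r\le1/8$, we get
$|y-x|\le C_nr^{-n}\E+4r$. The choice $r=\eta_0^{1/(n+1)}$ gives
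\begin{equation}\label{sup}
|y-x|\le s:=C_n\eta_0^{1/(n+1)}.
\end{equation}
We require $s<1/8$. Then $\diam\partial v(B_{1/2})\le2$. Moreover
$B_{5/8}\subset\partial v(B_{3/4})$. Indeed, if $|y|<5/8$, then by \eqref{sup}
the function $v(x)-x\cdot y$ is strictly increasing in the radial direction on
$\partial B_{3/4}$, so it has a minimum inside $B_{3/4}$.

\emph{Step 2: the measure $\Delta\varphi$ has small mass.}
By fact (3) and the arithmetic-geometric mean inequality,
\begin{equation}\label{amgm}
\Delta\varphi\ge n\bigl((\det D^2v)^{1/n}-1\bigr)dx\ge-n\sigma_v.
\end{equation}
Fix $\zeta\in C_c^\infty(B_{5/8})$ with $0\le\zeta\le1$ and $\zeta=1$ on
$B_{1/2}$. Let $G$ be the set of points of $B_{3/4}$ where $v$ is
differentiable. Since $B_{5/8}\subset\partial v(B_{3/4})$ and
$|B_{3/4}\setminus G|=0$,
\[
\int\zeta\,dy\le\int_G\zeta(Dv)\,d\mu_v+\mu_v(B_{3/4}\setminus G)
\le\int_G\zeta(Dv)\,dx+\delta.
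\]
On $G$, Taylor's formula and \eqref{sup} give
$\zeta(Dv)\le\zeta+D\zeta\cdot D\varphi+C_ns|D\varphi|$. Hence
\[
\int\zeta\,d(\Delta\varphi)=-\int D\zeta\cdot D\varphi\,dx\le\delta+C_ns\E.
\]
Together with \eqref{amgm}, this gives
$|\Delta\varphi|(B_{1/2})\le C_n(\delta+s\E)$.

\emph{Step 3: harmonic approximation.}
Let $N$ be the Newtonian potential of the restriction of $\Delta\varphi$ to
$B_{1/2}$. As $|x|^{1-n}$ is locally integrable,
$\int_{B_1}|DN|\le C_n(\delta+s\E)$. The function $w=\varphi-N$ is harmonic in
$B_{1/2}$, and $\int_{B_{1/2}}|Dw|\le C_n(\E+\delta)$. Therefore
$|D^2w|+|D^3w|\le C_n(\E+\delta)$ in $B_{1/4}$. Put $b=Dw(0)$, $Q=D^2w(0)$ and
$V(x)=D\varphi(x)-b-Qx$. Then $\tr Q=0$, and for $\tau<1/8$,
\[
\int_{B_{2\tau}}|V|\le C_n\tau^{n+2}(\E+\delta)+C_n(\delta+s\E).
\]
Let $M=-Q/2$ and $A=e^M$, so that $\det A=1$. For small $\eta_0$ we have
$\|A\|\le2$ and $\|A(I+Q)A-I\|\le C_n\|Q\|^2\le C_n\eta_0(\E+\delta)$. From
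\[
Dv_{\tau A}(x)=A(I+Q)Ax+\tau^{-1}Ab+\tau^{-1}AV(\tau Ax)
\]
we conclude that
\[
\E(v_{\tau A})\le C_n(\tau+\eta_0+\tau^{-n-1}s)\,\E+C_n\tau^{-n-1}\delta.
\]
It remains to choose first $\tau$ and then $\eta_0$ small.
\end{proof}

The scale at which the iteration starts is found by a standard compactness
argument, in the manner of \cite{c90}.

\begin{Lemma}\label{start}
For every $\eta>0$ there is $\delta_*=\delta_*(n,\eta)>0$ with the following
property. Suppose that $v\ge v(0)=0$, that $S=\{v<h\}$ is bounded for some
$h>0$, and that $\sigma_v(S)\le\delta_*|S|$. Then there is a matrix $L$ with
\[
LB_1\subset S,\qquad \det L\ge\delta_*|S|,\qquad \E(v_L)\le\eta.
\]
\end{Lemma}

\begin{proof}
Otherwise there are counterexamples $v_j$, $S_j=\{v_j<h_j\}$, for
$\delta_*=1/j$. The statement is invariant under the maps $v\mapsto v_L$, so by
John's lemma we may assume that $S_j$ contains a unit ball and lies in $B_{2n}$.
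By fact (4),
\begin{equation}\label{alex}
|v_j(x)-h_j|\le C_n\dist(x,\partial S_j)^{1/n}\qquad\text{in }S_j.
\end{equation}
Along a subsequence, $S_j$ converges to a convex domain $S$, and $v_j-h_j$
converges locally uniformly in $S$ to a convex function $w$ with $\mu_w=dx$ and
$w=0$ on $\partial S$. Since $w\not\equiv0$, the heights $h_j$ stay away from
zero. Hence \eqref{alex} at $x=0$ shows that $0\in S$. By fact (4), $w$ is
smooth near its minimum point $0$.

Fix $L=t(D^2w(0))^{-1/2}$, with $t>0$ so small that
$L\overline{B_1}\subset S$ and $\int_{B_1}|Dw_L-x|<\eta$. Since $Dv_j\to Dw$ in
$L^1_{\rm loc}(S)$, this matrix has all three properties for large $j$, a
contradiction.
\end{proof}

\begin{Theorem}\label{point}
Let $K\ge1$ and $\gamma,p,q>0$ satisfy $p(n+\gamma)>q$, and let $\omega$ be
nondecreasing with $\omega(0+)=0$. Suppose that $v\ge v(0)=0$ and that, for
$0<r,h\le1/K$,
\begin{gather}
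\sigma_v(E)\le\omega(r)|E|+Kr^{n+\gamma}\quad
\text{for all Borel sets }E\subset B_r,\label{H1}\\
\{v<h\}\subset B_{Kh^p},\qquad |\{v<h\}|\ge h^q/K.\label{H2}
\end{gather}
Then
\[
|y|\le C|x|\exp\Bigl(C_n\int_{|x|}^1\frac{\omega(r)}r\,dr\Bigr)
\qquad\text{for }0<|x|\le c,\ y\in\partial v(x).
\]
Here $C$ and $c$ depend only on $n,K,\gamma,p,q$ and on the rate at which
$\omega$ tends to zero.
\end{Theorem}

\begin{proof}
Choose $\kappa\in(0,1/2]$ with $\gamma':=(1-\kappa)(n+\gamma)-n>0$, and then
$\eta\in(0,\eta_0]$ with $e^{2C_0\eta}\le\tau^{-\kappa}$. Put $S=\{v<h\}$ and
$\rho=Kh^p$. By \eqref{H1} and \eqref{H2}, the quantities $\rho$,
$\rho^{n+\gamma}/|S|$ and $\sigma_v(S)/|S|$ tend to zero with $h$. So for a fixed
small $h$, Lemma \ref{start} gives a matrix $L_0$ with $\E(v_{L_0})\le\eta$,
$\|L_0\|\le\rho\le1/K$, $\det L_0\ge c$, and
\[
|B_1|\,\omega(\rho)+\frac{K\rho^{n+\gamma}}{\det L_0}\le\frac{\eta}{2C_0}.
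\]

We now apply Lemma \ref{step} repeatedly. With $P_0=I$, set
\begin{gather*}
P_k=e^{M_0}\cdots e^{M_{k-1}},\qquad L_k=\tau^kL_0P_k,\\
\E_k=\E(v_{L_k}),\qquad \delta_k=\sigma_{v_{L_k}}(B_1).
\end{gather*}
Suppose that $M_0,\dots,M_{k-1}$ have been found, with $\tr M_j=0$,
$\|M_j\|\le2C_0\eta$ and $\E_k\le\eta$. Then
$\|L_k\|\le\rho\tau^{(1-\kappa)k}\le\rho\tau^{k/2}$ and
$\det L_k=\tau^{nk}\det L_0$. Hence \eqref{H1}, with $E=L_kB_1$, gives
\begin{equation}\label{delta}
\delta_k\le|B_1|\,\omega(\rho\tau^{k/2})
+\frac{K\rho^{n+\gamma}}{\det L_0}\,\tau^{\gamma'k}\le\frac{\eta}{2C_0}.
\end{equation}
Lemma \ref{step}, applied to $v_{L_k}$, provides $M_k$ with
\[
\|M_k\|\le C_0(\E_k+\delta_k)\le2C_0\eta,\qquad
\E_{k+1}\le\tfrac12\E_k+C_0\delta_k\le\eta.
\]
So the construction continues for all $k$. Summing the recursion gives
$\sum_{j<k}\E_j\le2\eta+2C_0\sum_{j<k}\delta_j$. By \eqref{delta} and the
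monotonicity of $\omega$,
\begin{equation}\label{prod}
\log\|P_k^{-1}\|\le\sum_{j<k}\|M_j\|
\le C+C_n\int_{\tau^{k/2}}^1\frac{\omega(r)}r\,dr.
\end{equation}

The set $L_0B_{1/2}$ contains a ball $\overline{B_c}$. Given $0<|x|\le c$, let
$k$ be the largest index with $x\in L_kB_{1/2}$. Then $|x|\le\tau^{k/2}$, and
\[
\tfrac12\le|L_{k+1}^{-1}x|\le C\tau^{-k}\|P_k^{-1}\|\,|x|.
\]
If $y\in\partial v(x)$, then both $(\det L_k)^{-2/n}L_k^Ty$ and $0$ belong to
$\partial v_{L_k}(B_{1/2})$, a set of diameter at most $2$. Therefore
\[
|y|\le C\tau^k\|P_k^{-1}\|\le C\|P_k^{-1}\|^2\,|x|,
\]
and \eqref{prod} finishes the proof.
\end{proof}

\section{Global estimates}

We prove the estimate in terms of $F=f/g(Du)$.

\begin{Theorem}\label{glob}
Under the assumptions of Theorem \ref{main}, for $x,x_0\in\overline\Omega$ with
$0<d=|x-x_0|\le1$,
\[
|Du(x)-Du(x_0)|\le Cd\,
\exp\Bigl(C_n\int_d^1\frac{\omega_{\log F}(r)}r\,dr\Bigr).
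\]
\end{Theorem}

Since $Du$ is bounded, this contains Theorem \ref{main} with the first reading
of $\omega_{\log f/g}$. With the second reading, \eqref{upper} for $\beta=1/2$
gives $\omega_{\log F}(r)\le\omega_{\log f/g}(C\sqrt r)$ for $r\le1$. The
integral above is then at most $2\psi(d)+C$, and Theorem \ref{main} follows
again.

For the rest of the paper we fix $\beta\in(0,1)$ with $\beta^2(n+\alpha)>n$, and
we put $\gamma=\beta(n+\alpha)-n$. Then
\begin{equation}\label{exp}
\gamma>0,\qquad \beta(n+\gamma)>n,\qquad \alpha+\beta>1/\beta.
\end{equation}

\subsection{Obliqueness}
Fix $x_0\in\overline\Omega$ and a point of $\partial\Omega$ nearest to it. We
may assume that this point is $0$, and that $u(0)=0$ and
$Du(0)=0\in\partial\Omega^*$. By the choice of the origin,
\begin{equation}\label{near}
|x_0|\le|x-x_0|\qquad\text{for all }x\notin\Omega.
\end{equation}
Let $\nu$ and $\nu^*$ be the inner unit normals of $\Omega$ and $\Omega^*$ at
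$0$, and set
\[
H=\{x:x\cdot\nu\ge0\}\supset\overline\Omega,\qquad
H^*=\{y:y\cdot\nu^*\ge0\}\supset\overline{\Omega^*}.
\]
The subgradients of $u$ and of $\ell_{x_0}$ lie in $H^*$, so both functions are
nondecreasing in the direction $\nu^*$. The smoothness of the boundaries is used
only through the bounds
\begin{gather}
\dist(x,\Omega)\le C|x|^{1+\alpha}\quad\text{for }x\in H,\label{flat1}\\
|B_r\cap H\setminus\Omega|+|B_r\cap H^*\setminus\Omega^*|\le Cr^{n+\alpha}
\quad\text{for }r>0.\label{flat2}
\end{gather}

The next lemma includes the uniform obliqueness, which is known from
\cite{clw,ct}. Monotonicity in the direction $\nu^*$ is also the starting point
of the proofs of obliqueness in \cite{clw,sy}.

\begin{Lemma}\label{obl}
There is $r_0>0$, depending only on the data, such that
\begin{equation}\label{half}
u(x)-\ell_{x_0}(x)\ge c|x-x_0|^{1+1/\beta}\qquad
\text{for }x\in H,\ |x-x_0|\le r_0.
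\end{equation}
Moreover $\nu\cdot\nu^*\ge c$.
\end{Lemma}

\begin{proof}
By \eqref{lower} we may assume that $x\notin\overline\Omega$. Put $r=|x-x_0|$.
Then $|x|\le2r$ by \eqref{near}, so by \eqref{flat1} there is
$\bar x\in\overline\Omega$ with $|x-\bar x|\le Cr^{1+\alpha}$. This is at most
$r/2$ if $r_0$ is small. By \eqref{upper}, $u-\ell_{x_0}$ has Lipschitz constant
at most $Cr^\beta$ in $B_{2r}(x_0)$. Using \eqref{lower} at $\bar x$, we get
\[
u(x)-\ell_{x_0}(x)\ge cr^{1+1/\beta}-Cr^{1+\alpha+\beta}.
\]
By \eqref{exp}, this gives \eqref{half} for small $r_0$.

The same argument applies with $0$ in place of $x_0$, and shows that $u\ge c$ on
$H\cap\partial B_{r_0}$. On the other hand $u(-r_0\nu^*)\le u(0)=0$, and $u$ is
Lipschitz. Hence the unit vector $-\nu^*$ is at distance at least $c$ from the
hemisphere $H\cap\partial B_1$. This gives $\nu\cdot\nu^*\ge c$.
\end{proof}

\subsection{A Reflection Lemma}
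Define
\[
Rx=x-2\,\frac{x\cdot\nu}{\nu\cdot\nu^*}\,\nu^*,\qquad U=\max\{u,\,u\circ R\}.
\]
Then $R^2=I$, $|\det R|=1$, and $\|R\|\le C$ by Lemma \ref{obl}. The map $R$
exchanges the two sides of $\partial H$, and $R^T$ exchanges the two sides of
$\partial H^*$. The function $U$ is convex, and $U\circ R=U$. Since $u$ is
nondecreasing in the direction $\nu^*$, we have $U=u$ on $H$.

\begin{Lemma}\label{refl}
For $0<r,h\le c$ the following hold.
\begin{enumerate}
\item[(i)] For every Borel set $E\subset B_r(x_0)$,
\[
\bigl|F(x_0)^{-1}\mu_U-dx\bigr|(E)\le2\,\omega_{\log F}(Cr)\,|E|+Cr^{n+\gamma}.
\]
\item[(ii)] The set $\Sigma=\{U-\ell_{x_0}<h\}$ satisfies
$\diam\Sigma\le Ch^{\beta/(1+\beta)}$ and $|\Sigma|\ge ch^{n/(1+\beta)}$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) The measure $\mu_U$ has density $F$ in $\Omega$ and $F\circ R$ in $R\Omega$.
If $B_r(x_0)\subset\Omega$, the claim follows from $|e^t-1|\le2|t|$ for
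$|t|\le1$. Otherwise $B_r(x_0)\subset B_{2r}$ by \eqref{near}, and
$|Rx-x_0|\le Cr$ in this ball. So the contribution of
$E\cap(\Omega\cup R\Omega)$ is again bounded by the first term.

The rest of $E$ lies in $Z=B_{2r}\setminus(\Omega\cup R\Omega)$, and
$|Z|\le Cr^{n+\alpha}\le Cr^{n+\gamma}$ by \eqref{flat2}. By \eqref{upper} with
$z=0$, the function $U$ has Lipschitz constant at most $Cr^\beta$ in $B_{3r}$.
So $\partial U(Z)\subset B_{Cr^\beta}$. By fact (3), $\partial U(Z)$ meets
$\partial U(\Omega\cup R\Omega)=\Omega^*\cup R^T\Omega^*$ in a null set. Using
\eqref{flat2} again, we obtain
\[
\mu_U(Z)\le\bigl|B_{Cr^\beta}\setminus(\Omega^*\cup R^T\Omega^*)\bigr|
\le Cr^{\beta(n+\alpha)}=Cr^{n+\gamma}.
\]

(ii) The set $\Sigma\cap H$ is convex and contains $x_0$. By \eqref{half}, it
lies in the open ball $B$ with centre $x_0$ and radius $Ch^{\beta/(1+\beta)}$.
If $x\in\Sigma\setminus H$, then $U(Rx)=U(x)$ and
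$\ell_{x_0}(Rx)\ge\ell_{x_0}(x)$, so $Rx\in\Sigma\cap H$. Thus the connected set
$\Sigma$ is covered by $B$ and $RB$, which bounds its diameter. By
\eqref{upper}, $\Sigma$ contains the points of $H$ within distance
$ch^{1/(1+\beta)}$ of $x_0$, which bounds its volume from below.
\end{proof}

\subsection{Proof of Theorem \ref{glob}}
Set
\[
v(x)=F(x_0)^{-1/n}\,(U-\ell_{x_0})(x_0+x).
\]
Then $v\ge v(0)=0$. By Lemma \ref{refl}, $v$ satisfies \eqref{H1} and \eqref{H2}
with
\[
\omega(r)=2\,\omega_{\log F}(Cr),\qquad p=\frac{\beta}{1+\beta},\qquad
q=\frac{n}{1+\beta},
\]
and with a constant $K$ that depends only on the data. The condition
$p(n+\gamma)>q$ is part of \eqref{exp}.

Let $x\in\overline\Omega$. We have $\ell_x\le u\le U$, with equality at $x$.
Hence
\[
F(x_0)^{-1/n}\bigl(Du(x)-Du(x_0)\bigr)\in\partial v(x-x_0).
\]
Since $\omega_{\log F}$ is bounded,
\[
\int_d^1\frac{\omega(r)}r\,dr\le2\int_d^1\frac{\omega_{\log F}(r)}r\,dr+C.
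\]
So Theorem \ref{point} gives the required estimate when $d=|x-x_0|\le c$. For
$c<d\le1$ it holds because $Du$ is bounded. \qed

\end{document}
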